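# Jordan Normal Form and Spectral Factorization in $\tilde O(n^{\omega+1})$ Bit Operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an $n\times n$ matrix with $a$-bit integer entries. We compute its Jordan normal form and a similarity, to $b$ bits of forward accuracy, in $\tilde O(n^{\omega+1}a+n^2b)$ expected bit operations. The previous bound, due to Dey, Kannan, Ryder and Srivastava, was $\tilde O(n^{\omega+3}a+n^4a^2+n^\omega b)$. Our similarity has condition number $2^{O(n^2(a+\log n))}$, and we show that $2^{\Omega(n^2a)}$ can be necessary. We also compute the spectral factorization of a monic positive semidefinite $n\times n$ matrix polynomial of degree $2d$ in $\tilde O((dn)^{\omega+1}a+(dn)^\omega b)$ bit operations, lowering the exponent of $dn$ from $6$ to $\omega+1$.

## 1. Introduction

Throughout, $A\in\mathbb Z^{n\times n}$ has entries of absolute value below $2^a$, and $b\ge1$ is the requested number of bits of accuracy. Put
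$$h=a+\lceil\log_2 n\rceil,\qquad H=2^h\ge\|A\|.$$
Norms are Euclidean or operator norms, and $\kappa(V)=\|V\|\|V^{-1}\|$. Costs are in bit operations unless stated otherwise, and $\tilde O$ hides polylogarithmic factors. The number $\omega\in(2,3]$ is the exponent of any fixed recursive bilinear matrix multiplication algorithm with rational coefficients. Such an algorithm also works over $\mathbb Z$, after scaling, and modulo all large primes.

### 1.1 Previous results

Cai [3] gave the first polynomial-time algorithm for approximating a Jordan decomposition $A=VJV^{-1}$. To our knowledge, the best bounds are those of Dey, Kannan, Ryder and Srivastava [5]. Their algorithm returns $\tilde J,\tilde V$ with
$$\|J-\tilde J\|\le2^{-b}\|J\|,\qquad\|V-\tilde V\|\le2^{-b}\|V\|,\qquad\kappa(\tilde V)\le2^{\tilde O(n^3a)}.\tag{1}$$
It starts from the Frobenius form algorithm of Giesbrecht and Storjohann [8], and it yields their bound for spectral factorization. In the table, $N=dn$.

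| | Previous | This paper |
|---|---|---|
| Jordan form with similarity | $\tilde O(n^{\omega+3}a+n^4a^2+n^\omega b)$ [5] | $\tilde O(n^{\omega+1}a+n^2b)$ |
| $\log\kappa(V)$ | $\tilde O(n^3a)$ [5] | $O(n^2h)$ |
| Frobenius form with similarity | $\tilde O(n^5a+n^4a^2)$ [8] | $\tilde O(n^{\omega+1}a)$ |
| Bits per entry of that similarity | $\tilde O(n^2a)$ [8] | $O(nh)$ |
| Spectral factorization | $\tilde O(N^6a+N^4a^2+N^3b)$ [5] | $\tilde O(N^{\omega+1}a+N^\omega b)$ |

The first open problem in [5] asks for running time about $n^{\omega+1}a$ and for $\log\kappa(V)=\tilde O(n^2a)$. We obtain both. Questions Q1 and Q4 of the survey [14] are the corresponding questions for diagonalizable matrices.

### 1.2 New results

All our algorithms are Las Vegas, and the stated costs are expected costs.

**Theorem 1 (Jordan form).** In $\tilde O(n^{\omega+1}a+n^2b)$ bit operations one can compute dyadic complex matrices $\tilde J,\tilde V$ such that, for some exact Jordan decomposition $A=VJV^{-1}$, the following hold.

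- (a) $\kappa(V)\le2^{O(n^2h)}$.
- (b) $\tilde J$ has the block structure of $J$. Every eigenvalue, and every column of $V$, is approximated with relative error at most $2^{-b}$.
- (c) $\tilde V$ is always invertible, with $\kappa(\tilde V)\le2^{O(n^3h)}$. The stronger bound $\kappa(\tilde V)\le2^{O(n^2h)}$ holds with probability at least $1-2^{-n}$. It holds always if $b\ge C_0n^2h$, for an absolute constant $C_0$.
- (d) If $A$ is diagonalizable, every row of $V^{-1}$ can also be computed with relative error $2^{-b}$ at the same cost.

Adding $\lceil\log_2n\rceil$ to $b$ gives all of (1). The term $n^2b$ matches the size of the output. The survey [14] uses a stricter convention, in which the exact inverse of the output $\tilde V$ must be close to $V^{-1}$. By (a), adding $O(n^2h)$ to $b$ ensures this, at total cost $\tilde O(n^4a+n^2b)$.

**Theorem 2 (Frobenius form).** In $\tilde O(n^{\omega+1}a)$ bit operations one can compute the Frobenius form $F$ of $A$ and integer matrices $U,\widehat U$ with $O(nh)$-bit entries such that
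$$AU=UF,\qquad A^T\widehat U=\widehat UF,$$
and $\widehat U^TU$ is nonsingular and block diagonal, with the same block sizes as $F$.

**Theorem 3 (invariant subspaces).** Choose an initial segment, possibly empty, of each Jordan chain of $V$, and let $\mathcal L$ be the span of the chosen vectors. The orthogonal projector onto $\mathcal L$ can be computed with error $2^{-b}$ in $\tilde O(n^{\omega+1}a+n^\omega b)$ bit operations.

**Theorem 4 (spectral factorization).** Let $P(x)$ be a monic $n\times n$ matrix polynomial of degree $2d$ with $P(x)\succeq0$ for all real $x$. Suppose its coefficients are Hermitian, with $a$-bit Gaussian integer numerators and a common $a$-bit integer denominator. Let $Q$ be the unique monic polynomial of degree $d$ with $P=Q^*Q$ and all zeros of $\det Q$ in the closed upper half-plane. Here $*$ acts on coefficients. Then the coefficients of $Q$ can be computed with error $2^{-b}$ in $\tilde O((dn)^{\omega+1}a+(dn)^\omega b)$ bit operations.

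The size bounds in Theorems 1(a) and 2 are optimal up to replacing $a$ by $a+\log n$.

**Proposition 5.** Let $a\ge3$ and let $n$ exceed an absolute constant. There is a diagonalizable $A$ all of whose eigenvector matrices satisfy $\kappa(V)\ge2^{\Omega(n^2a)}$. There is also an $A$ for which every nonsingular integer $U$ with $AU=UF$ has an entry of $\Omega(na)$ bits.

### 1.3 Method and credit

We keep the outline of [5]: Frobenius form, polynomial roots, confluent Vandermonde matrices, and then the factorization theorem of Gohberg, Lancaster and Rodman [9]. There are three new steps.

1. We express a Frobenius similarity through normalized minors of the resolvent. The resulting integers are short, and they can be computed modulo a prime in $\tilde O(n^\omega)$ operations.
2. We prove $|\det V|\ge1$. This bounds $\kappa(V)$, and shows that the columns need only $O(nh)$ extra bits of precision on average.
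3. We construct a spanning set for $\mathcal L$ with the same averaging property, and process it at geometrically decreasing precisions.

Several ingredients are borrowed. Random minors were used for Smith forms by Kaltofen, Krishnamoorthy and Saunders [10], and dual Krylov bases for Frobenius forms by Eberly [6]. Our formula is a form of Bareiss's fraction-free elimination [2]. Amortizing precision against a discriminant is standard in root isolation; see [13].

## 2. Tools

**(T1)** Over a field, the Frobenius form and a similarity can be computed deterministically in $\tilde O(n^\omega)$ field operations [15].

**(T2)** The roots of a squarefree integer polynomial of degree $e$ with $\tau$-bit coefficients can be computed with error $2^{-p}$ at cost $\tilde O(e^3+e^2\tau+ep)$ [13].

**(T3)** A polynomial of degree at most $e$ with coefficient $1$-norm at most $2^\tau$ can be evaluated with error $2^{-p}$ at $e$ points of modulus at most $2^h$ at cost $\tilde O(e(p+\tau+eh))$. The inputs are needed to $p+O(\tau+eh+e\log e)$ bits [12, Theorem 9]; see also [11].

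**(T4)** Integer and polynomial arithmetic, simultaneous modular reduction, and Chinese remaindering take quasi-linear time. The gcd and cofactors of two integer polynomials of degree at most $e$ with $\tau$-bit coefficients have expected cost $\tilde O(e^2+e\tau)$ [7]. Over a commutative algebra, block recursion computes the LU factors of an $s\times s$ matrix with invertible leading principal minors, and their inverses, in $O(s^\omega)$ operations.

**(T5)** Let $M$ be $n\times n$ with $O(p)$-bit entries. Let $Z$ have at most $n$ columns, the $j$th with $p_j$-bit entries, where $\sum p_j=O(np)$. Then $MZ$ costs $\tilde O(n^\omega p)$. To see this, cut the entries of $Z$ into $p$-bit pieces, which gives $O(n)$ columns, then multiply and recombine. This is the usual partial linearization.

**Lemma 6 (doubling).** Let $L\ge1$, and let $z_1,\dots,z_n$ be vectors with $\|z_j\|\le2^L$ and $\prod\|z_j\|\ge2^{-nL}$. All $z_j$ can be found with relative error $2^{-b}$ in $O(\log 2n)$ rounds. Round $r$ has parameter $p=2^r(L+b)$ and requests approximations with absolute error $2^{-2p}$. Round $0$ requests all the vectors, and each later round requests at most $4nL/p$ of them.

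*Proof.* Accept an approximation if its norm is at least $2^{-p}$. Its relative error is then at most $2^{1-p}\le2^{-b}$. A vector rejected at parameter $p/2$ has norm at most $2^{1-p/2}$, so $L-\log_2\|z_j\|\ge p/2$. The numbers $L-\log_2\|z_j\|$ are nonnegative and sum to at most $2nL$. This bounds the number of requests, and hence the number of rounds. ∎

## 3. A short Frobenius similarity

### 3.1 The resolvent

In §§3.1–3.3, $A$ is a matrix over a field $K$. For monic $f$ of degree $d$, let $C_f$ be the matrix of multiplication by $z$ on $K[z]/(f)$ in the basis $1,z,\dots,z^{d-1}$. Fix a Frobenius decomposition
$$A=SFS^{-1},\qquad F=C_{f_1}\oplus\dots\oplus C_{f_k},\qquad f_k\mid\dots\mid f_1.$$
Put $d_i=\deg f_i\ge1$ and $\chi_i=f_1\cdots f_i$, with $\chi_0=1$. Note that $d_i\le n/i$. We write $e_i$ for coordinate vectors and $Z_{[i]}$ for the first $i$ columns of $Z$.

Let
$$R=(xI-A)^{-1}=\sum_{t\ge0}A^tx^{-t-1},$$
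and let $\sim$ denote equality modulo matrices or vectors of polynomials. Since $xI-A$ divides $c(x)I-c(A)$,
$$c(x)R\sim R\,c(A)\qquad(c\in K[x]).\tag{2}$$

Let $\alpha_f=(1,x,\dots,x^{d-1})$, a row vector. Let $\beta_f$ be the column of coefficients, in $z$, of $(f(x)-f(z))/(x-z)$. Its entries are the Horner polynomials of $f$, which are monic of degrees $d-1,\dots,0$. By the definition of $C_f$,
$$(xI-C_f)\beta_f=f(x)e_1.\tag{3}$$
Since $e_{t+1}=C_f^te_1$, equations (2) and (3) give $(xI-C_f)^{-1}\sim\beta_f\alpha_f/f$. Hence
$$R=\mathcal AD^{-1}\mathcal B+E,\qquad \mathcal A=S\bigoplus_l\beta_{f_l},\quad D=\operatorname{diag}(f_l),\quad\mathcal B=\Big(\bigoplus_l\alpha_{f_l}\Big)S^{-1},$$
where $E$ is a polynomial matrix. Each $\alpha_f$ and $\beta_f$ has an entry $1$, so $\mathcal A$ and $\mathcal B$ have rank $k$ at every point of $\bar K$.

**Lemma 7.** For $1\le i\le k$ and $Z,Z'\in K^{n\times i}$, the functions
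$$\chi_i\det(Z^TRZ')\quad\text{and}\quad\chi_i\det(Z^T\mathcal AD^{-1}\mathcal BZ')$$
are polynomials, and they are congruent modulo $f_i$.

*Proof.* Set $f_l=1$ for $l>k$. Then
$$R=[\mathcal A\ \ E]\operatorname{diag}(1/f_1,\dots,1/f_{k+n})\begin{bmatrix}\mathcal B\\ I\end{bmatrix}.$$
By Cauchy–Binet, the first function is a sum, over $l_1<\dots<l_i$, of polynomial multiples of $\prod_{j\le i}f_j/f_{l_j}$. Each quotient is a polynomial because $l_j\ge j$. Terms with $l_i>k$ are divisible by $f_i$. The other terms sum to the second function. ∎

Suppose $AU=UF$. Then the $i$th block of columns of $U$ has the form $U_i=[u_i,Au_i,\dots,A^{d_i-1}u_i]$ with $f_i(A)u_i=0$, and (3) gives $f_iRu_i=U_i\beta_{f_i}$. If $A^T\widehat U=\widehat UF$, define $\widehat U_j$ and $\hat u_j$ likewise. Put
$$\varepsilon_{ji}=f_i\,\hat u_j^TRu_i=\hat u_j^TU_i\beta_{f_i},$$
a polynomial of degree less than $d_i$.

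**Lemma 8.** The block $\widehat U_j^TU_i$ is zero if and only if $\varepsilon_{ji}=0$. The block $\widehat U_i^TU_i$ is nonsingular if and only if $\gcd(\varepsilon_{ii},f_i)=1$.

*Proof.* The columns of $\widehat U_j$ span all the vectors $(A^T)^t\hat u_j$. So for a polynomial $\gamma$, we have $\widehat U_j^T\gamma(A)u_i=0$ exactly when $\hat u_j^TR\gamma(A)u_i=0$. This function vanishes at infinity, and by (2) it is $\sim\gamma\varepsilon_{ji}/f_i$. It is therefore zero exactly when $f_i\mid\gamma\varepsilon_{ji}$. Both claims follow. ∎

### 3.2 The construction

Given $X,Y\in K^{n\times k}$, let $G=Y^TRX$, and let $G_i$ be its leading $i\times i$ block. Define $\delta_0=1$ and
$$\delta_i=\chi_i\det G_i,\qquad c_i=\chi_{i-1}\operatorname{adj}(G_i)e_i,\qquad\hat c_i=\chi_{i-1}\operatorname{adj}(G_i^T)e_i.$$
Pad $c_i$ and $\hat c_i$ with zeros to length $k$. By Lemma 7, $\delta_i$ and all entries $c_{ij},\hat c_{ij}$ are polynomials. Define
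$$u_i=\sum_{j\le i}c_{ij}(A)Xe_j,\qquad\hat u_i=\sum_{j\le i}\hat c_{ij}(A^T)Ye_j.\tag{4}$$
Let $U$ have blocks $[u_i,\dots,A^{d_i-1}u_i]$, and form $\widehat U$ in the same way from $A^T$ and the $\hat u_i$. Thus $\widehat U$ is the same construction applied to $(A^T,Y,X)$.

**Lemma 9.** We have $AU=UF$ and $A^T\widehat U=\widehat UF$. The matrix $\widehat U^TU$ is block diagonal. It is nonsingular if $\gcd(\delta_i,f_i)=1$ for all $i$.

*Proof.* Put $w_i=f_iRXc_i$. Expansion along the last row shows that, for $y\in K^n$,
$$y^Tw_i=\chi_i\det\big([Y_{[i-1]},y]^TRX_{[i]}\big).\tag{5}$$
So $w_i$ is a polynomial vector by Lemma 7. By (2), $Ru_i\sim RXc_i=w_i/f_i$, and hence
$$Ru_i=(w_i\bmod f_i)/f_i.\tag{6}$$
Thus $Rf_i(A)u_i\sim f_iRu_i\sim0$, which forces $f_i(A)u_i=0$. This gives $AU=UF$. The argument for $\widehat U$ is the same.

The first $i$ entries of $Gc_i$ are $0,\dots,0,\delta_i/f_i$, and the same holds for $G^T\hat c_i$. Also $\hat c_{ii}=\delta_{i-1}$. Therefore, by (2),
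$$\hat u_j^TRu_i\sim\hat c_j^TGc_i=\begin{cases}0,&j\ne i,\\ \delta_{i-1}\delta_i/f_i,&j=i.\end{cases}$$
So $\varepsilon_{ji}=0$ for $j\ne i$, and $\varepsilon_{ii}\equiv\delta_{i-1}\delta_i\pmod{f_i}$. Apply Lemma 8, using $f_i\mid f_{i-1}$ for $i>1$. ∎

### 3.3 Fast evaluation over a field

Let $\mathcal O\subset K(x)$ be the ring of fractions with denominator coprime to $f_1$. Call $(X,Y)$ *regular*, with respect to $S$, if the following two conditions hold.

**(R1)** The leading principal minors of $\mathcal BX$ are units of $\mathcal O$.

In that case $\mathcal BX=\Lambda T$ over $\mathcal O$, with $\Lambda$ invertible lower triangular and $T$ unit upper triangular. The matrix $D^{-1}\Lambda D$ is lower triangular with entries $\Lambda_{lj}f_j/f_l\in\mathcal O$. It has the same diagonal as $\Lambda$, so it is invertible over $\mathcal O$. Put $M=\mathcal AD^{-1}\Lambda D$.

**(R2)** The leading principal minors of $Y^TM$ are units of $\mathcal O$.

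In that case factor $Y^TM=\Lambda^\circ T^\circ$ in the same way.

**Lemma 10.** If the entries of $X,Y$ are independent and uniform in a subset of $K$ of size $\Theta$, then $(X,Y)$ is regular with probability at least $1-2n^3/\Theta$. For a regular pair, $\widehat U^TU$ is nonsingular, and $U$ can be computed from $S,F,X,Y$ in $\tilde O(n^\omega)$ field operations.

*Proof.* **Probability.** Let $\lambda\in\bar K$ be a root of $f_1$. Since $\mathcal B(\lambda)$ has rank $k$, each leading principal minor of $\mathcal B(\lambda)X$ is a nonzero polynomial in $X$ of degree at most $n$. There are at most $n^2$ choices of root and minor. By the Schwartz–Zippel lemma, (R1) fails with probability at most $n^3/\Theta$. Given (R1), every $M(\lambda)$ has rank $k$, and the same argument applies to $Y$.

**A formula for $w_i$.** We have $\mathcal AD^{-1}\mathcal BX=MD^{-1}T$. The matrix $D^{-1}T$ is upper triangular, with $i$th leading principal minor $1/\chi_i$. Lemma 7 therefore gives
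$$\chi_i\det(Z^TRX_{[i]})\equiv\det(Z^TM_{[i]})\pmod{f_i\mathcal O}.$$
Taking $Z=Y_{[i]}$ shows $\gcd(\delta_i,f_i)=1$, so $\widehat U^TU$ is nonsingular.

Next take $Z=[Y_{[i-1]},y]$. The right side is unchanged if $M$ is replaced by $M(T^\circ)^{-1}$. Since $Y^TM(T^\circ)^{-1}=\Lambda^\circ$ is lower triangular, (5) yields
$$w_i\equiv\Big(\prod_{j<i}\Lambda^\circ_{jj}\Big)M(T^\circ)^{-1}e_i\pmod{f_i\mathcal O}.\tag{7}$$

**Cost.** For $m=1,2,4,\dots\le k$, put $s=\min(2m,k)$. We evaluate (7) for $m\le i\le s$ in the ring $\mathcal O/f_m\mathcal O=K[x]/(f_m)$. This suffices because $f_i\mid f_m$. A ring operation costs $\tilde O(n/m)$ field operations. By triangularity, only the first $s$ columns of $X,Y,\Lambda,M$ are needed. The steps are as follows.

1. Compute $S^{-1}X_{[s]}$ over $K$. Apply $\bigoplus\alpha_{f_l}$ to get $\mathcal BX_{[s]}$, using $O(ns)$ ring operations.
2. Factor the top $s\times s$ block and obtain $\Lambda_{[s]}$, using $O(ns^{\omega-1})$ ring operations.
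3. Multiply entry $(l,j)$, for $l\ge j$, by $f_j/f_l$, and then apply $\bigoplus\beta_{f_l}$. The multipliers are running products of the quotients $f_t/f_{t+1}$, and the $\beta_{f_l}$ are given by Horner's rule. This takes $O(ns)$ ring operations.
4. Multiply by $S$ to get $M_{[s]}$. Since $S$ is constant, this is a product over $K$ of an $n\times n$ matrix and an $n\times sd_m$ matrix, where $sd_m\le2n$.
5. Form and factor $Y_{[s]}^TM_{[s]}$, and evaluate (7), using $O(ns^{\omega-1})$ ring operations.

Each $m$ costs $\tilde O(n^\omega+n^2m^{\omega-2})=\tilde O(n^\omega)$ field operations. Finally, by (6), the columns of $U_i$ are the first $d_i$ coefficients of the expansion of $(w_i\bmod f_i)/f_i$ at infinity. These expansions cost $\tilde O(n^2)$ in total. ∎

### 3.4 Proof of Theorem 2

Let $\Theta=C(nh)^5$ for a large constant $C$, and let $X,Y$ have entries in $\{1,\dots,\Theta\}$.

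**Integrality.** The $f_i$ are monic integer polynomials, and $R$ has entries in $\mathbb Z((1/x))$. So the polynomials $c_{ij},\hat c_{ij}$ lie in $\mathbb Z((1/x))\cap\mathbb Q[x]=\mathbb Z[x]$. Thus $U$ and $\widehat U$ are integer matrices.

**Size.** On $|x|=2H$ we have $\|R\|\le1$ and $|\chi_{i-1}|\le(3H)^n$. Every minor of $G$ there has modulus at most $(n\Theta)^{2n}$. The vector $A^tu_i$ is the coefficient of $x^{-t-1}$ in $RXc_i$. Cauchy's estimate therefore bounds the entries of $U$, and likewise of $\widehat U$, by $(H\Theta)^{O(n)}$. The constant in this exponent does not depend on $C$. Since $\log\Theta=O(h)$, the entries have $O(nh)$ bits. The entries of $F$ are at most $(1+H)^n$.

**Good primes.** By Lemma 10 over $\mathbb Q$, some choice of $X,Y$ gives a nonsingular matrix $U_0$. Fix it, and call a prime $p>\Theta$ *good* if $p\nmid\det U_0$. By the size bound, all but $O(n^2h)$ such primes are good.

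For good $p$, the Frobenius form of $A\bmod p$ is $F\bmod p$. The definitions in §3.2 use only ring operations on Laurent series and polynomials. So for every $X,Y$, the construction over $\mathbb F_p$ gives the reductions of the integer matrices $U,\widehat U$.

**One trial.** Choose $cnh$ independent random primes in $(\Theta,2\Theta]$, by rejection sampling. Here $c$ is a constant, independent of $C$, such that $\Theta^{cnh}$ exceeds twice the entry bound. Modulo each prime, compute Frobenius decompositions of $A$ and $A^T$ by (T1). Then draw $X,Y$ uniformly, apply Lemma 10 to $(A,X,Y)$ and $(A^T,Y,X)$ modulo each prime, and reconstruct $F,U,\widehat U$ by Chinese remaindering. Abort if primes repeat, block sizes disagree, or a required inverse does not exist.

Now verify the output. Check the size bounds, the identities $AU=UF$ and $A^T\widehat U=\widehat UF$, the block diagonal shape of $\widehat U^TU$, and the divisibilities $f_{i+1}\mid f_i$. Also check that $\widehat U^TU$ is nonsingular modulo a fresh random prime in $(\Theta,2\Theta]$. Any output that passes is correct.

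The interval contains $\Omega(\Theta/\log\Theta)$ primes. So a bad prime, a repeated prime, or an unlucky final prime occurs with probability $O(n^3h^2\log\Theta/\Theta)$. The decompositions were fixed before $X,Y$ were drawn. Hence regularity fails over $\mathbb Q$ or modulo some chosen prime with probability $O(n^4h/\Theta)$. For large $C$, a trial succeeds with probability at least $1/2$.

The modular computations and the verification cost $\tilde O(n^\omega\cdot nh)$. Simultaneous reduction and Chinese remaindering cost $\tilde O(n^2\cdot nh)$. Repeating until success proves the theorem. ∎

## 4. The Jordan form: proof of Theorem 1

### 4.1 The exact similarity

Take $F,U,\widehat U$ from Theorem 2, and put $\bar w_i=U_i\beta_{f_i}\in\mathbb Z[x]^n$. By (3),
$$(xI-A)\bar w_i=f_iu_i.$$
Write $\phi^{[t]}=\phi^{(t)}/t!$. If $\lambda$ is a root of $f_i$ of multiplicity $m_\lambda$, comparing Taylor coefficients shows that
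$$\bar w_i(\lambda),\ \bar w_i^{[1]}(\lambda),\ \dots,\ \bar w_i^{[m_\lambda-1]}(\lambda)$$
satisfy the Jordan chain relations for $\lambda$. Let $V$ consist of all these chains, so that $AV=VJ$.

We have $\beta_{f_i}=\Sigma_i\alpha_{f_i}^T$, where $\Sigma_i$ is an integer matrix of determinant $\pm1$ formed from the coefficients of $f_i$. Hence
$$V=U\bigoplus_i\Sigma_iW_i,$$
where $W_i$ is the confluent Vandermonde matrix of $f_i$. The classical determinant formula gives
$$(\det W_i)^2=\pm\prod_{\lambda\ne\mu}(\lambda-\mu)^{m_\lambda m_\mu},$$
with the product over ordered pairs of distinct roots of $f_i$. This is a nonzero algebraic integer fixed by every Galois automorphism, so it is a nonzero integer. Since $|\det U|\ge1$ and $|\lambda|\le H$, we get
$$|\det V|\ge1,\qquad\|V\|\le2^{O(nh)}.\tag{8}$$
Thus $\kappa(V)\le\|V\|^n/|\det V|\le2^{O(n^2h)}$, which proves (a). By Hadamard's inequality, the columns $v_j$ of $V$ satisfy $\prod\|v_j\|\ge1$.

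### 4.2 Eigenvalues

We first find monic, squarefree, pairwise coprime $\pi_j\in\mathbb Z[x]$ with $f_i=\prod_j\pi_j^{m_{ij}}$.

Compute the squarefree decomposition of each $f_i$, using $O(d_i)$ gcds. This produces nonconstant squarefree polynomials $g$ of total degree at most $n$. Start a list with the squarefree part of $f_1$. For each $g$, split each member $\pi$ of the list into $\gcd(\pi,g)$ and its cofactor, discarding constants.

A monic factor of $f_1$ of degree $e$ has $O(eh)$-bit coefficients. By (T4), the total cost is
$$\tilde O\Big(h\sum_id_i^3+h\sum_g\sum_\pi(\deg g+\deg\pi)^2\Big)=\tilde O(n^3h).$$

By (T2), we can compute the roots of all $\pi_j$ to $O(n^2h+b)$ bits at cost $\tilde O(n^3h+nb)$. The product of the nonzero eigenvalues and the discriminant of $\prod\pi_j$ are nonzero integers. So nonzero eigenvalues have modulus at least $H^{-n}$, and distinct eigenvalues differ by at least $(2H)^{-n^2}$. We can therefore recognize the eigenvalue $0$ and produce $\tilde J$. As the spectrum is closed under conjugation, we can also decide whether each eigenvalue lies on, above, or below the real axis.

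### 4.3 The columns of $V$

For $t<m_{ij}$, let $\phi_{ijt}=\bar w_i^{[t]}\bmod\pi_j$. The columns of $V$ are the values of the $\phi_{ijt}$ at the roots of $\pi_j$. The coefficient vectors of all the $\phi_{ijt}$ form an $n\times n$ integer matrix
$$\Phi=U\bigoplus_i\Sigma_i\Psi_i.$$
Here row $r$ of $\Psi_i$, for $0\le r<d_i$, lists the coefficients of $(x^r)^{[t]}\bmod\pi_j$ over all $j$ and $t<m_{ij}$.

The coefficients of the quotient of $x^r$ by $\pi_j$ are complete symmetric functions of the roots of $\pi_j$. So the entries of $\Psi_i$ have $O(nh)$ bits. Successive multiplication by $x$ modulo each $\pi_j$, followed by multiplication by binomial coefficients, gives all the $\Psi_i$ in $O(n^2)$ integer operations. Hence $\Phi$ has $O(nh)$-bit entries and costs $\tilde O(n^{\omega+1}h)$.

Apply Lemma 6 to the columns of $V$, with $L$ a sufficiently large constant times $nh$.

- In round $0$, apply (T3) to every coordinate of every $\phi_{ijt}$. Since $\sum_{i,j}m_{ij}\deg\pi_j=n$, this costs $\tilde O(n^2(L+b))$.
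- In a later round, $L\le p\le4nL$. The requested columns form a product $\Phi Z$, where $Z$ has at most $4nL/p$ columns, and its entries are zeros or powers $\lambda^r$ with $r<n$. These entries are needed to $O(p)$ bits, which costs $\tilde O(np)$ per column. By (T5), the round costs $\tilde O(n^\omega L)$.

This proves (b) within the stated cost.

### 4.4 Conditioning of the output

Run §4.3 with relative error $2^{-b-2}$, obtaining vectors $v_j'$. Let $\zeta_j$ be the largest power of two not exceeding $2^{-b-3n-4}\|v_j'\|$. Form column $j$ of $\tilde V$ in three steps:

1. Round $v_j'/\zeta_j$ to a nearest Gaussian integer vector congruent to $e_j$ modulo $2$.
2. Add to each entry an independent uniform element of $\{2,4,\dots,2\cdot4^n\}$.
3. Multiply by $\zeta_j$.

This changes $v_j'$ by at most $2^{3n+2}\zeta_j$, so (b) still holds.

A Gaussian integer matrix congruent to $I$ modulo $2$ is nonsingular. Using $\prod\|v_j\|\ge1$, we get
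$$|\det\tilde V|\ge\prod\zeta_j\ge2^{-O(n(b+n))},\qquad\text{so}\qquad\kappa(\tilde V)\le2^{O(n^2h+nb)}.$$

If $b\ge C_0n^2h$, then (a) gives $\|\tilde V-V\|\|V^{-1}\|\le1/2$, and so $\kappa(\tilde V)\le3\kappa(V)$.

Otherwise $\kappa(\tilde V)\le2^{O(n^3h)}$, and every $\zeta_j\ge2^{-O(n^2h)}$. Fix all columns except the $j$th, and take a unit vector orthogonal to them. It has a coordinate of modulus at least $n^{-1/2}$. Fix also all entries of column $j$ except the one in that coordinate. At most one of the $4^n$ remaining choices puts column $j$ at distance less than $\zeta_j/\sqrt n$ from the span of the others. So with probability at least $1-n4^{-n}\ge1-2^{-n}$, row $j$ of $\tilde V^{-1}$ has norm at most $\sqrt n/\zeta_j$ for every $j$. This proves (c).

### 4.5 The inverse in the diagonalizable case

Build $\widehat V$ from $\widehat U$ as in §4.1, with columns $\hat v_j$. If $A$ is diagonalizable, then $\widehat V^TV$ is diagonal. Indeed, columns from different Frobenius blocks pair to zero because $\widehat U^TU$ is block diagonal. Different columns within one block belong to different eigenvalues.

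Row $j$ of $V^{-1}$ is therefore $\hat v_j^T/(\hat v_j^Tv_j)$. By (8), the scalars $\hat v_j^Tv_j$ have modulus at most $2^{O(nh)}$, and their product has modulus at least $1$. Apply Lemma 6 to these scalars and to the $\hat v_j$, answering the requests as in §4.3. This proves (d) and completes the proof of Theorem 1. ∎

## 5. Invariant subspaces

Orthogonalizing the selected columns of $V$ at a uniform precision of $n^2h$ bits would cost $\tilde O(n^{\omega+2}a)$. To save a factor of $n$, we first show that the cost of a projector depends only on the average length of a suitable spanning set. We then construct such a set.

### 5.1 Two numerical lemmas

The first lemma is a variant of fast stable inversion [4]. We include a proof for completeness.

**Lemma 11.** Let $p\ge5+\log_2r$. Let $M$ be an $r\times r$ Hermitian dyadic matrix with $p$ fractional bits and $I\preceq M\preceq2^pI$. At cost $\tilde O(r^\omega p)$ one can compute a dyadic $T$ with $O(p)$-bit entries such that $\|T^*MT-I\|\le2^{-p}$ and $\|TT^*-M^{-1}\|\le2^{-p}$.

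*Proof.* The matrices $T^*MT$ and $M^{1/2}TT^*M^{1/2}$ have the same eigenvalues. Hence
$$\|TT^*-M^{-1}\|\le\|T^*MT-I\|.$$
We make the right side at most $\epsilon=2^{-4p}$ by recursion, keeping $p$ fixed. The norm of the input will grow by at most $1$ per level, so it stays below $2^{p+1}$. The case $r=1$ is a scalar square root.

For $r>1$, split $M$ into blocks of about half the size, and compute $T_1$ for $M_{11}$. With
$$E=\begin{pmatrix}I&-T_1T_1^*M_{12}\\0&I\end{pmatrix},\qquad\text{write}\qquad E^*ME=\begin{pmatrix}M_{11}&\Delta\\ \Delta^*&M'\end{pmatrix}.$$
Then $\|\Delta\|\le\epsilon\|M\|^2\le2^{-8}$. The matrix $M'-\Delta^*M_{11}^{-1}\Delta$ is the Schur complement of $M_{11}$ in $M$, so it lies between $I$ and $\|M\|I$.

Round $M'+I/16$ to a Hermitian matrix $M''$ with $p$ fractional bits. Then $M'\preceq M''\preceq M'+I/8\preceq\frac98M'$. Compute $T_2$ for $M''$, and put $T=E(T_1\oplus T_2)$. The residual $Z=T^*MT-I$ has norm at most $1/4$.

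The Newton–Schulz step $T\leftarrow T(I-Z/2)$ replaces $Z$ by $-\frac34Z^2+\frac14Z^3$. Since $\|T\|\le\sqrt2$, rounding $T$ to $10p$ fractional bits changes $Z$ by less than $\epsilon/4$. So $O(\log p)$ rounded steps reach accuracy $\epsilon$. The cost is two half-size calls plus $\tilde O(r^\omega p)$. ∎

Let $\sigma_\ell(B)$ be the $\ell$th largest singular value. We use the following characterization: $\sigma_\ell(B)\ge s>0$ if and only if there is an $\ell$-dimensional subspace each of whose unit vectors equals $Bc$ for some $c$ with $\|c\|\le1/s$.

**Lemma 12.** Let $p\ge20\log_2(2n)$, and let $B\in\mathbb C^{n\times n}$ have rank $\ell\ge1$ and $\sigma_\ell(B)\ge1$. Suppose we are given a dyadic $\tilde B$ with $O(p)$ fractional bits and $\|\tilde B-B\|\le2^{-2p}$. Suppose column $j$ of $\tilde B$ has norm at most $2^{t_j}$, for given $t_j\ge0$ with $\sum t_j\le np$. Then the orthogonal projector $\Pi$ onto the range of $B$ can be computed with error $2^{-p/2}$ at cost $\tilde O(n^\omega p)$.

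*Proof.* Put $\epsilon=2^{-2p}$. Sort the columns by decreasing $t_j$, so that $t_j\le np/j$. We shrink the long columns in stages $r=1,2,4,\dots$, ending with $r=n$. There are at most $\log_2n+2$ stages.

**A stage.** Write the current matrix as $\tilde B=[S,S_0]$, where $S$ has $r$ columns. Put $\mu=2^{\lceil2np/r\rceil}$. The columns of $S_0$ have not yet been changed, so $\|S_0\|\le\mu$. Apply Lemma 11 to $M=I+\mu^{-2}S^*S$ to get $T$ with
$$\tfrac12I\preceq T^*MT\preceq2I.$$
In particular $\|T\|\le\sqrt2$ and $\|ST\|\le\sqrt2\mu$. Replace $S$ by $ST$, rounded to $O(p)$ fractional bits with error at most $\epsilon$ in norm.

After the stage, $\|\tilde B\|\le3\mu$. Since $r$ at most doubles between stages, all numbers used in stage $r$ have $O(np/r)$ bits. The stage therefore costs
$$\tilde O(nr^{\omega-1}\cdot np/r)\le\tilde O(n^\omega p).$$
After the last stage, all entries of $\tilde B$ have $O(p)$ bits.

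**The range is nearly preserved.** Initially $\|(I-\Pi)\tilde B\|\le\epsilon$. A stage multiplies this quantity by at most $\sqrt2$ and adds at most $\epsilon$. At the end,
$$\|(I-\Pi)\tilde B\|\le9n^2\epsilon.\tag{9}$$

**No direction is lost.** Suppose $\sigma_\ell([S,S_0])\ge s$, where $s\le1$. Let $y=Sc+S_0c_0$ be a unit vector with $\|c\|^2+\|c_0\|^2\le s^{-2}$. Then $\|Sc\|\le1+\mu/s\le2\mu/s$, and so
$$\|T^{-1}c\|^2\le2c^*Mc\le2\|c\|^2+8s^{-2}.$$
Since $y=(ST)(T^{-1}c)+S_0c_0$, we get $\sigma_\ell([ST,S_0])\ge s/\sqrt{10}$. After rounding, $\sigma_\ell$ is at least $s/8$, provided $\epsilon\le s/8$. Starting from $s=1/2$, this proviso holds at every stage. At the end,
$$\sigma_\ell(\tilde B)\ge1/(128n^3).\tag{10}$$

**The projector.** For a square matrix $Z$, let $\mathcal G(Z)=(I+ZZ^*)^{-1}$. This is the top left block of the inverse of $\begin{pmatrix}I&Z\\-Z^*&I\end{pmatrix}$. That inverse has norm at most $1$, so $\|\mathcal G(Z)-\mathcal G(Z')\|\le\|Z-Z'\|$.

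By (9) and (10), $\Pi\tilde B$ has the same range as $B$, and $\sigma_\ell(\Pi\tilde B)\ge1/(256n^3)$. Comparing with $\mathcal G(2^p\Pi\tilde B)$ gives
$$\|I-\mathcal G(2^p\tilde B)-\Pi\|\le(256n^3)^22^{-2p}+9n^22^{-p}.$$
Compute $\mathcal G(2^p\tilde B)$ with error $2^{-p}$ by Lemma 11. The total error is at most $2^{-p/2}$. ∎

### 5.2 Proof of Theorem 3

Assume $\ell=\dim\mathcal L\ge1$. Let $s_{i\lambda}$ be the length chosen in the chain of Frobenius block $i$ and eigenvalue $\lambda$. Put
$$q_i=\prod_\lambda(x-\lambda)^{s_{i\lambda}},\qquad g_i=f_i/q_i.$$
On the range of $U_i$, the matrix $A$ acts as multiplication by $x$ on $\mathbb C[x]/(f_i)$. The chosen vectors there span the kernel of $q_i(A)$. Hence $\mathcal L$ consists of the vectors
$$y=\sum_i(g_i\theta_i)(A)u_i,\qquad\deg\theta_i<\deg q_i.\tag{11}$$

**Auxiliary nodes.** Let $\varepsilon_i=\varepsilon_{ii}=\hat u_i^TU_i\beta_{f_i}$. It has $O(nh)$-bit integer coefficients, and it is coprime to $f_i$ by Lemma 8. Choose an $O(nh)$-bit integer $\tau_i>\max_{|x|=2H}|\varepsilon_i(x)|$ such that
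$$E_i=\tau_if_i+\varepsilon_i$$
is squarefree.

Such a $\tau_i$ is easy to find. A multiple root $\nu$ of $E_i$ is a root of the nonzero polynomial $\varepsilon_i'f_i-\varepsilon_if_i'$, and it determines $\tau_i=-\varepsilon_i(\nu)/f_i(\nu)$. So fewer than $2d_i$ values fail. We draw from $4d_i$ candidates and test with a gcd.

The polynomial $E_i$ has degree $d_i$ and is coprime to $f_i$. Since $|f_i|\ge1$ on $|x|=2H$, Rouché's theorem puts its roots in $|x|<2H$. For each of the $n$ pairs $(i,\nu)$ with $E_i(\nu)=0$, define
$$\eta_{i\nu}=E_i'(\nu)f_i(\nu),\qquad\gamma_{i\nu}(x)=g_i(x)\frac{q_i(x)-q_i(\nu)}{x-\nu}.$$
The resultant of $E_i$ and $E_i'f_i$ is a nonzero integer, and it equals $\tau_i^{2d_i-1}\prod_\nu\eta_{i\nu}$. Therefore
$$|\eta_{i\nu}|\le2^{O(nh)},\qquad\prod_{i,\nu}|\eta_{i\nu}|\ge2^{-O(n^2h)}.\tag{12}$$

**Expanding a unit vector.** Let $y$ in (11) have norm $1$. By (2) and Lemma 8,
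$$\hat u_i^TRy\sim g_i\theta_i\varepsilon_i/f_i=\theta_i\varepsilon_i/q_i.$$
So $\psi_i=q_i\hat u_i^TRy$ is a polynomial of degree less than $d_i$, and $\psi_i\equiv\theta_iE_i\pmod{q_i}$. On $|x|=2H$ we have $|\psi_i|\le(3H)^n\|\hat u_i\|$. By the maximum principle, $|\psi_i(\nu)|\le2^{O(nh)}$ at every node.

Now use the partial fraction expansion and the congruence
$$\frac{\psi_i}{E_i}=\sum_\nu\frac{\psi_i(\nu)}{E_i'(\nu)(x-\nu)},\qquad\frac1{x-\nu}\equiv-\frac1{q_i(\nu)}\cdot\frac{q_i(x)-q_i(\nu)}{x-\nu}\pmod{q_i}.$$
Together they determine $\theta_i$. Substituting into (11) gives
$$y=-\sum_{i,\nu}\frac{\psi_i(\nu)g_i(\nu)}{\eta_{i\nu}}\,\gamma_{i\nu}(A)u_i.\tag{13}$$

**The spanning set.** Let $L$ be a large constant times $nh$. Then $2^L$ bounds $|\eta_{i\nu}|$, $n|\psi_i(\nu)g_i(\nu)|$ and $\|\gamma_{i\nu}(A)u_i\|$, for all unit $y\in\mathcal L$. Also $\prod|\eta_{i\nu}|\ge2^{-nL}$. Choose integers $t_{i\nu}$ with
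$$2^L\le2^{t_{i\nu}}|\eta_{i\nu}|\le2^{L+3}.$$
They are nonnegative, and by (12) they sum to $O(nL)$.

Let $B$ have columns $2^{t_{i\nu}}\gamma_{i\nu}(A)u_i$. These lie in $\mathcal L$ and have norms at most $2^{t_{i\nu}+L}$. By (13), each unit $y\in\mathcal L$ equals $Bc$ with $\|c\|\le1$. So $B$ has range $\mathcal L$, and $\sigma_\ell(B)\ge1$.

**Cost.** Let $p$ be a large constant times $L+b$. Compute the eigenvalues and the nodes to $O(np)$ bits by (T2), and then the $q_i$ and $g_i$ by product trees. This costs $\tilde O(n^3h+n^2p)$. In these product trees and in the Horner evaluations below, errors are amplified by at most $2^{O(nh)}$, so $O(L)$ guard bits suffice.

Find the $t_{i\nu}$ by applying Lemma 6 to the $\eta_{i\nu}$ with relative error $1/2$. With Horner's rule, each round costs $\tilde O(n^2L)$.

We have $B=UZ$, where column $(i,\nu)$ of $Z$ holds the coefficients of $2^{t_{i\nu}}\gamma_{i\nu}$ in block $i$. That column is needed to $O(t_{i\nu}+p)$ bits. Horner's rule and one polynomial multiplication give it at cost $\tilde O(n(t_{i\nu}+p))$. By (T5), we obtain $\tilde B$ with $\|\tilde B-B\|\le2^{-2p}$ at cost $\tilde O(n^\omega p)$. Lemma 12 finishes the proof. ∎

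## 6. Spectral factorization: proof of Theorem 4

For a monic matrix polynomial $P$, let $\mathcal C_P$ be its block companion matrix. It has identity blocks on the block superdiagonal, and its last block row is $(-P_0,-P_1,\dots)$. We use the following result [9, Theorems 5.1 and 5.4], in the form stated in [5, Theorem 3.1].

> Let $P$ be monic of degree $2d$ and positive semidefinite on $\mathbb R$. Then the factor $Q$ exists and is unique, and every Jordan block of $\mathcal C_P$ with a real eigenvalue has even size. From a Jordan basis of $\mathcal C_P$, select all chains with eigenvalue in the open upper half-plane, and the first half of each chain with a real eigenvalue. Let $V_+$ be the top $dn$ rows of the selected columns, and let $J_+$ be the corresponding Jordan matrix. Then $V_+$ is invertible and $\mathcal C_Q=V_+J_+V_+^{-1}$.

**Reduction to real coefficients.** Let $\Omega=\begin{pmatrix}I&I\\-\mathrm iI&\mathrm iI\end{pmatrix}$, which is a multiple of a unitary matrix. The polynomial $\Omega(P\oplus\bar P)\Omega^{-1}$ is monic and positive semidefinite, with real symmetric coefficients. By uniqueness, its spectral factor is $\Omega(Q\oplus Q^\circ)\Omega^{-1}$, where $Q^\circ$ is the spectral factor of $\bar P$. So we may assume that $P$ is real.

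**The subspace.** Let $q$ be the common denominator. Apply our results to the integer matrix $A=q\mathcal C_P$, with $h=a+\lceil\log_2(2dn)\rceil$. Its Jordan chains are those of $\mathcal C_P$, up to rescaling individual vectors. By §4.2 we can make the selection described above. Let $\mathcal L$ be the span of the selected vectors.

By the companion structure, the selected columns for $\mathcal C_P$ have block rows $X,XJ_+,\dots,XJ_+^{2d-1}$ for some $X$. Their lower half is therefore $V_+J_+^d=\mathcal C_Q^dV_+$. Hence
$$\mathcal L=\{(y,\Gamma y):y\in\mathbb C^{dn}\},\qquad\Gamma=\mathcal C_Q^d.$$
Equivalently, $\mathcal L$ consists of the block vectors $(y_0,\dots,y_{2d-1})$ with
$$\sum_{j=0}^dQ_jy_{i+j}=0\qquad(0\le i<d).\tag{14}$$
In particular, the first block row of $\Gamma$ is $(-Q_0,\dots,-Q_{d-1})$.

**A bound on $\Gamma$.** On $[-1,1]$ we have $\|Q(x)\|^2=\|P(x)\|\le2^{O(h)}$. Interpolation at $d+1$ equally spaced points gives $\|Q_j\|\le2^{O(dh)}$.

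Put $P^\flat(z)=z^{2d}P(1/z)$ and $Q^\flat(z)=z^dQ(1/z)$. Since $P^\flat(0)=I$, the coefficient of $z^j$ in $(P^\flat)^{-1}$ has norm at most $(1+\sum_i\|P_i\|)^j$. So the first $2d$ coefficients of
$$(Q^\flat)^{-1}=(P^\flat)^{-1}(Q^\flat)^*$$
have norm at most $2^{O(dh)}$.

Equation (14) says that $Q^\flat(z)\sum_{j<2d}y_jz^j$ is congruent, modulo $z^{2d}$, to the part of $Q^\flat(z)\sum_{j<d}y_jz^j$ of degree less than $d$. Multiplying by $(Q^\flat)^{-1}$ bounds $y_d,\dots,y_{2d-1}$ in terms of $y_0,\dots,y_{d-1}$. This gives $\|\Gamma\|\le2^{O(dh)}$.

**Recovering $Q$.** The orthogonal projector onto $\mathcal L$ has blocks
$$\Pi_{11}=(I+\Gamma^*\Gamma)^{-1}\succeq2^{-O(dh)}I,\qquad\Pi_{21}=\Gamma\Pi_{11}.$$
So $b+O(dh)$ bits of $\Pi$ determine $\Gamma=\Pi_{21}\Pi_{11}^{-1}$ with error $2^{-b}$. Compute $\Pi$ by Theorem 3. Invert the approximation to $\Pi_{11}$ by Lemma 11, after symmetrizing it and scaling by a power of two. The total cost is $\tilde O((dn)^{\omega+1}a+(dn)^\omega b)$. ∎

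## 7. Lower bounds: proof of Proposition 5

Abrams, Landau, Pommersheim and Srivastava [1] showed that integer matrices can have eigenvalue gaps $2^{-\Omega(n^2a)}$. The following self-contained example exploits the same phenomenon.

Let $t=2^{a-1}$. We may assume $n=3m$, since we can append a zero block. Let $B$ be the $m\times m$ matrix with diagonal $(t,\dots,t,0)$, ones on the superdiagonal, a $2$ in position $(m,1)$, and zeros elsewhere. Let $Z$ be the $m\times m$ cyclic shift with ones on the superdiagonal. Put
$$A=\begin{pmatrix}B&e_me_1^T&0\\e_1e_1^T&Z&e_me_1^T\\0&0&B\end{pmatrix}.$$
The characteristic polynomial of $B$ is $g=x(x-t)^{m-1}-2$. We have
$$e_1^T(xI-B)^{-1}e_m=1/g,\qquad e_1^T(xI-Z)^{-1}e_1=x^{m-1}/(x^m-1).$$
Taking a Schur complement shows that the characteristic polynomial of $A$ is
$$\chi=g\tilde g,\qquad\tilde g=(x^m-1)g-x^{m-1}.$$

**$A$ is diagonalizable.** The polynomial $g$ is Eisenstein at $2$. It is coprime to $\tilde g$ because $g(0)\ne0$. Modulo $2$ we have $\tilde g\equiv x^{m-1}(x^{m+1}+x+1)$, and the second factor is coprime to its derivative. So a repeated monic factor of $\tilde g$ would reduce to a power of $x$. That would force $4\mid\tilde g(0)=2$. Hence $\chi$ is squarefree.

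**A large spectral projector.** On the circle $|x|=3(t-1)^{1-m}\le1$, we have $|x(x-t)^{m-1}|\ge3$. By Rouché's theorem, $g$ has a root $\mu$ inside this circle. Then
$$|\chi'(\mu)|=|g'(\mu)|\,|\mu|^{m-1}\le m(3t+3)^{m-1}(t-1)^{-(m-1)^2}=2^{-\Omega(n^2a)}.$$
The spectral projector for $\mu$ is $\operatorname{adj}(\mu I-A)/\chi'(\mu)$. Since $A$ is lower Hessenberg with ones on the superdiagonal, the $(1,n)$ entry of this adjugate is $\pm1$. For every eigenvector matrix $V$, the projector equals $Ve_je_j^TV^{-1}$ for some $j$. Hence
$$\kappa(V)\ge1/|\chi'(\mu)|\ge2^{\Omega(n^2a)}.$$

For the second claim, let $A$ be $t$ times the nilpotent Jordan block of size $n$. Any nonsingular integer $U$ with $AU=UF$ has the form $[u,Au,\dots,A^{n-1}u]$. Its last column is a nonzero vector divisible by $t^{n-1}$. ∎

## References

1. A. Abrams, Z. Landau, J. Pommersheim, N. Srivastava. On eigenvalue gaps of integer matrices. arXiv:2212.07032.
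2. E. H. Bareiss. Sylvester's identity and multistep integer-preserving Gaussian elimination. *Math. Comp.* 22, 1968.
3. J.-Y. Cai. Computing Jordan normal forms exactly for commuting matrices in polynomial time. *Int. J. Found. Comput. Sci.* 5, 1994.
4. J. Demmel, I. Dumitriu, O. Holtz. Fast linear algebra is stable. *Numer. Math.* 108, 2007.
5. P. Dey, R. Kannan, N. Ryder, N. Srivastava. Bit complexity of Jordan normal form and polynomial spectral factorization. ITCS 2023. arXiv:2109.13956.
6. W. Eberly. Asymptotically efficient algorithms for the Frobenius form. Technical report, University of Calgary, 2000.
7. J. von zur Gathen, J. Gerhard. *Modern Computer Algebra*, 3rd ed. Cambridge University Press, 2013.
8. M. Giesbrecht, A. Storjohann. Computing rational forms of integer matrices. *J. Symbolic Comput.* 34, 2002.
9. I. Gohberg, P. Lancaster, L. Rodman. Spectral analysis of selfadjoint matrix polynomials. *Ann. of Math.* 112, 1980.
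10. E. Kaltofen, M. S. Krishnamoorthy, B. D. Saunders. Parallel algorithms for matrix normal forms. *Linear Algebra Appl.* 136, 1990.
11. P. Kirrinnis. Partial fraction decomposition in $\mathbb C(z)$ and simultaneous Newton iteration for factorization in $\mathbb C[z]$. *J. Complexity* 14, 1998.
12. A. Kobel, M. Sagraloff. Fast approximate polynomial multipoint evaluation and applications. arXiv:1304.8069.
13. K. Mehlhorn, M. Sagraloff, P. Wang. From approximate factorization to root isolation with application to cylindrical algebraic decomposition. *J. Symbolic Comput.* 66, 2015. arXiv:1301.4870.
14. N. Srivastava. The complexity of diagonalization. ISSAC 2023. arXiv:2305.10575.
15. A. Storjohann. Deterministic computation of the Frobenius form. FOCS 2001.
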